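\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
\Large {\bf Integration of Orientation Equations in the Problem of a Ball Rolling
along a Given Plane Curve}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
A ball rolls without slipping along a plane curve with natural equation $k=k(s)$. We
determine when its orientation can be found by quadratures. If $k$ is an algebraic
function of $s$, this is possible either for finitely many radii of the ball or for all
of them. We list all equations of the second kind and solve them in elementary functions.
The same alternative holds for elliptic $k$, for $k$ algebraic in a real exponential, and
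for regular trigonometric $k$ without half-integer residues. It fails for an explicit
convex oval, whose integrable radii form an infinite discrete set. For a clothoid, a
cycloid or a non-circular conic no radius is integrable.
\end{abstract}

\section{The problem of a rolling ball}

Mityushov \cite{M} integrated the constraint equations of a rolling disc and ball by
recovering the point of contact from the natural equation of its trajectory. For the disc
this completes the kinematics. For the ball it leaves the orientation, which is discussed
in \cite{M} only for a circle. Other particular trajectories have been treated, notably
the elasticae \cite{J} and the clothoid \cite{RB}; see \cite{BLPT} for the relation of
rolling to soliton equations.

The orientation obeys a Zakharov--Shabat system whose spectral parameter is the inverse
radius. The closest general results concern solvability for \emph{all} values of such a
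parameter. Yagasaki \cite{Y1,Y2} showed that, for certain classes of potentials
absolutely integrable at infinity, solvability by quadratures amounts to the absence of
reflection. Combot \cite{C} classified rational Schr\"odinger potentials solvable at
every energy. The link with finite-gap potentials is developed in \cite{BEG,B,GW}, and
individual values of the parameter are studied for particular families in \cite{AMW,SP}.
Below, solvability is assumed only for infinitely many real radii, and no decay of the
curvature is required.

Let a ball of radius $R=1/\lambda$ roll without slipping or spinning along a curve with
real-analytic curvature $k(s)$. Let $e_1,e_2,e_3$ be the tangent, the normal and the
vertical. Per unit length, the ball has angular velocity $\lambda e_2$ and this frame has
angular velocity $ke_3$. A vector $r=(x,y,z)$ fixed in the ball therefore satisfies
$r'=(\lambda e_2-ke_3)\times r$, that is,
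\begin{equation}\label{roll}
x'=ky+\lambda z,\qquad y'=-kx,\qquad z'=-\lambda x .
\end{equation}
A prescribed spin per unit length is simply subtracted from $k$ in (\ref{roll}). The
substitution $(x+iy,\,x-iy,\,z)=(f^2,\,g^2,\,ifg)$ presents (\ref{roll}) as the symmetric
square of
\begin{equation}\label{spin}
f'=-wf+\frac{i\lambda}{2}\,g,\qquad g'=\frac{i\lambda}{2}\,f+wg,\qquad w=\frac{ik}{2}.
\end{equation}

Functions are regarded as meromorphic germs at a real regular point $s_0$, and
$\bar\varphi(s)$ means $\overline{\varphi(\bar s)}$. Let $K$ be the differential field
generated over $\C$ by $k$, or a finite extension of it stable under conjugation. A radius
is \emph{integrable} if the solutions of (\ref{roll}) are obtained from $K$ by algebraic
operations, integrals and exponentials. By Kolchin's theorem \cite{PS}, this holds exactly
when the differential Galois group $G\subset SL_2(\C)$ of (\ref{spin}) has a solvable
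identity component.

We call $k$ \emph{finite-gap} if (\ref{roll}) has a nonzero solution that is a polynomial
in $\lambda$ with coefficients in $K^3$. This is the Lax form of the stationary equations
of the modified Korteweg--de Vries hierarchy \cite{GH}. For example, the elasticae
$k''+k^3/2+ck=0$, which include lines and circles, have the solution
$(k',\,\lambda^2-k^2/2-c,\,-\lambda k)$.

A nonconstant $k$ is of \emph{algebraic type} if $k$ and $k'$ satisfy a polynomial
relation with constant coefficients. This covers algebraic functions of $s$ or of
$e^{cs}$, elliptic functions, and the curvatures of algebraic curves. In this case $K$ is
the function field of a compact Riemann surface $\Sigma$, and $ds=dk/k'$ is a meromorphic
differential on $\Sigma$. A point $p\in\Sigma$ is a \emph{periodic end} if $k$ is finite
at $p$ and $ds$ has a simple pole there with purely imaginary residue $\varrho$. There are
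no periodic ends if $k$ is elliptic, algebraic in $s$, or algebraic in $e^{cs}$ with real
$c$.

\begin{theorem}\label{alt}
Let $k$ be of algebraic type.

{\rm(a)} If $k$ is finite-gap, every radius is integrable.

{\rm(b)} If $k$ is not finite-gap, then all but finitely many integrable radii satisfy
\begin{equation}\label{res}
m^2\varrho^2\bigl(\lambda^2+k(p)^2\bigr)=-n^2
\end{equation}
for some periodic end $p$ and some integers $1\le m\le 6$, $n\ge1$.

In particular, in the absence of periodic ends, either finitely many radii are integrable
or all are.
\end{theorem}

We need two lemmas. They apply to any equation $r'=a\times r$ with a real vector
$a\in K^3$ analytic at $s_0$. Its spinor form is $U'=\hat aU$, $U(s_0)=1$, where $\hat a$
is traceless, is anti-Hermitian for real $s$, and has eigenvalues
$\pm\frac i2\sqrt{a\cdot a}$. An automorphism of $K(U)$ over $K$ is identified with the
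matrix $\gamma$ for which $U\mapsto U\gamma$.

\begin{lemma}\label{group}
If the equation is integrable, then either $G$ is a finite subgroup of $SU(2)$, or $G$ is
infinite and permutes two orthogonal lines $\ell_1,\ell_2\subset\C^2$. In both cases $G$
is reductive and all its elements are diagonalizable.
\end{lemma}

\begin{proof}
Since $\bar U=(U^{-1})^T$, conjugation preserves $K(U)$. Composing the automorphism
$\gamma$ with conjugation on both sides gives the automorphism $(\gamma^*)^{-1}$. Hence
$G^*=G$. If $G$ is finite, $\gamma^*\gamma$ is positive definite and of finite order, so
it equals $1$. If $G$ is infinite, its solvable identity component preserves a line. Being
self-adjoint, it also preserves the orthogonal line. It is thus a diagonal torus, and $G$
lies in the normalizer of this torus.
\end{proof}

Let $\cV$ be the $13$-dimensional space of binary forms of degree $12$ in $\xi_1,\xi_2$.
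It is an irreducible $SL_2$-module with a nondegenerate invariant symmetric form
$\langle\,,\rangle$. On $\cV$ the eigenvalues of $\hat a$ are $im\sqrt{a\cdot a}$,
$|m|\le6$. The use of invariant forms to detect solvability is classical; see \cite{SU}.

\begin{lemma}\label{poles}
If the equation is integrable, the system $N'=\hat aN$ has a nonzero solution
$N\in K\otimes\cV$ with the following property. Wherever $N$ has a pole, say of order $n$,
the differential $a\,ds$ has a pole too, and its leading coefficient $a_0$ satisfies
\begin{itemize}
\item $m^2\,a_0\cdot a_0=-n^2$ for some $m\in\{1,\dots,6\}$, if that pole is simple;
\item $a_0\cdot a_0=0$, if that pole is multiple.
\end{itemize}
\end{lemma}

\begin{proof}
The group $G$ fixes a nonzero element of $\cV$. Indeed, the normalizer of the torus fixes
$(\xi_1\xi_2)^6$. In suitable coordinates the remaining finite groups fix the square of
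the octahedral sextic or the icosahedral form of degree $12$. Since $G$ is reductive,
$\langle\,,\rangle$ is nondegenerate on the fixed subspace. Choose a fixed $v$ with
$\langle v,v\rangle\ne0$. Then $N=Uv$ has coefficients in $K$, and $\langle N,N\rangle$ is
a nonzero constant.

Let $N=t^{-n}(N_0+\cdots)$ in a local parameter $t$, with $n\ge1$. Then $a\,ds$ must have
a pole. If it is simple, $\hat a_0N_0=-nN_0$, which gives the first condition. If it is
multiple, $\hat a_0N_0=0$. When $a_0\cdot a_0\ne0$, the kernel of $\hat a_0$ is a line
orthogonal to all the other eigenvectors. Thus $\langle N_0,N_0\rangle\neq0$, and
$\langle N,N\rangle$ would have a pole.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alt}]
(a) Fix $\lambda_0>0$. Divide the polynomial solution by a power of $\lambda-\lambda_0$ so
that it does not vanish identically at $\lambda_0$. Its real or imaginary part then gives
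a real unit solution $(x,y,z)\in K^3$ of (\ref{roll}). For any real unit solution,
substitution shows that
\begin{equation}\label{quad}
g=\exp\int\Bigl(\frac{ik}{2}+\frac{\lambda(x+iy)}{2(1-z)}\Bigr)ds,\qquad
f=-i\,\frac{x+iy}{1-z}\,g
\end{equation}
solves (\ref{spin}). A second, orthogonal solution is $(-\bar g,\bar f)$.

(b) Suppose that infinitely many integrable $\lambda$ satisfy none of the relations
(\ref{res}). We show that $k$ is finite-gap.

\emph{Step 1: the poles are uniformly bounded.} Apply Lemma \ref{poles} to
$a\,ds=(0,\lambda,-k)\,ds$. Its poles lie in a fixed finite set. At a multiple pole, $a_0$
is proportional to $e_3$ or to $(0,\lambda,-k(p))$. After finitely many $\lambda$ are
discarded, $N$ has no pole there. At a simple pole where $ds$ is regular,
$n\le6\,|\operatorname{res}_pk\,ds|$.

At any other simple pole, $k$ is finite, $ds$ has a residue $\varrho\neq0$, and a pole of
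$N$ implies the equality (\ref{res}). The case $\varrho^2<0$ is excluded by assumption. If
$\varrho^2>0$, then $n\le6|\varrho k(p)|$. If $\varrho^2$ is not real, the imaginary part
of (\ref{res}) leaves at most one $\lambda>0$, which we discard.

Thus, for infinitely many $\lambda$, the solution $N$ lies in one finite-dimensional
subspace of $K\otimes\cV$, of dimension $d$, say. Write $\hat a=\lambda A+kB$ with
constant $A,B$. On that subspace $N'=\hat aN$ is a finite homogeneous linear system whose
coefficients are affine in $\lambda$. Its $d\times d$ minors have degree at most $d$ and
more than $d$ zeros, so they vanish identically. Hence there is a nonzero solution
$N\in K[\lambda]\otimes\cV$.

\emph{Step 2: extraction of a sixth root.} On binary forms of any even degree, $A$ is
diagonalizable and has a one-dimensional kernel $\C v$. In its eigenbasis $B$ has zero
diagonal. A formal solution $\sum_{j\le l}N_j\lambda^j$, with meromorphic germs as
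coefficients, satisfies
\begin{equation}\label{rec}
N_j'=AN_{j-1}+kBN_j .
\end{equation}
So $AN_l=0$ and $N_l=cv$, and the $v$-component of (\ref{rec}) gives $c'=0$. By successive
subtraction, any two formal solutions are proportional over $\C((1/\lambda))$.

On quadratic forms, which we identify with the vectors $r$, we have $v=\xi_1^2-\xi_2^2$.
There is a formal solution $q=v+O(1/\lambda)$. Indeed, (\ref{rec}) determines each new
coefficient modulo $v$, and one integration fixes its $v$-component so that the next
equation is solvable. Then $q^6$ is a formal solution in $\cV$, and hence
$N=c(\lambda)q^6$.

Write $q=q_0\xi_1^2+q_1\xi_1\xi_2+q_2\xi_2^2$, where $q_0\ne0$. The first three
coefficients of $N$ are proportional to $1$, $6q_1/q_0$ and $6q_2/q_0+15(q_1/q_0)^2$.
Therefore $q_1/q_0$ and $q_2/q_0$ lie in $K(\lambda)$. So $q$ has a scalar multiple
$P=\theta q$ with coprime coefficients in $K[\lambda]$ and leading coefficient $v$. We
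have
\[
P'-(\lambda A+kB)P=(\theta'/\theta)P .
\]
Coprimality gives $\theta'/\theta\in K[\lambda]$. The left side has degree at most
$\deg P$, and its coefficient of that degree has no $v$-component. Thus $\theta'=0$, and
$P$ is a polynomial solution of (\ref{roll}).
\end{proof}

\section{The problem of an algebraic natural equation}

When $k$ is algebraic in $s$, the integrable cases can be listed. Put $D=d/ds$. Power
series in $D$ act on polynomials as finite sums.

\begin{theorem}\label{list}
Let $k$ be an algebraic function of $s$. Infinitely many radii are integrable if and only
if $k$ is a constant $\kappa$, or
\begin{equation}\label{wr}
k=\kappa+4\im\frac{W'}{W},\quad
W=\operatorname{Wr}\bigl(F,F'',\dots,F^{(2n-2)}\bigr),\quad
F=\Bigl(1+\frac{2i}{\kappa}D\Bigr)^{1/2}Q .
\end{equation}
Here $\kappa\ne0$ is real, $n\ge1$, and $Q=s^{2n-1}+\sum_{j=0}^{n-1}c_js^{2j}$ has
arbitrary real coefficients $c_j$. Different data give different $k$.

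For these $k$ every radius is integrable in elementary functions. A fundamental pair of
solutions of {\rm(\ref{spin})} is
\begin{equation}\label{sol}
f=\frac{\pm\mu-\kappa}{\lambda}\,\bar L\,e^{\pm i\mu s/2},\qquad
g=L\,e^{\pm i\mu s/2},\qquad \mu=\sqrt{\lambda^2+\kappa^2},
\end{equation}
where $\bar L\varphi=\operatorname{Wr}(F,F'',\dots,F^{(2n-2)},\varphi)/W$, and $L=1$ for
constant $k$.

A rational $k$ outside this list has at most $13(1+6\sigma)$ integrable radii, where
$\sigma$ is the sum of the moduli of the residues at its finite simple poles.
\end{theorem}

Rational Wronskian solutions of the modified Korteweg--de Vries equation on a nonzero
background are known; see \cite{Z}. The theorem says that the laws (\ref{wr}) exhaust the
nonconstant algebraic laws with infinitely many integrable radii.

Take $K=\C(s,k)$ and put $u=w^2+w'$, $E=\lambda^2/4$. Then (\ref{spin}) gives
$g''=(u-E)g$. Hence $S=x-iy$, being a combination of products of solutions, satisfies
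\begin{equation}\label{third}
S'''=4(u-E)S'+2u'S .
\end{equation}
The next lemma is a form of the classical description of rational finite-gap potentials
\cite{AMM,AM}. We include a proof that allows algebraic $u$.

\begin{lemma}\label{darb}
Let $u\in K$, and let {\rm(\ref{third})} have a nonzero solution in $K[E]$. Then there are
a constant $c$ and a monic differential operator $L$, with kernel consisting of
polynomials, such that
\begin{equation}\label{inter}
(D^2-u+c)L=LD^2 .
\end{equation}
Moreover, $c$ is the value of $u$ at any point over $s=\infty$.
\end{lemma}

\begin{proof}
The leading coefficient of a polynomial solution is constant. Take a monic solution $S$ of
least degree $n$, and use induction on $n$. If $n=0$, then $u$ is constant and $L=1$.

Let $n\ge1$. By (\ref{third}), the expression
\[
\Delta(E)=\tfrac14(2SS''-S'^2)-(u-E)S^2
\]
does not depend on $s$. It is monic of degree $2n+1$ in $E$. Let $c$ be a root. By
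minimality $S_c=S|_{E=c}\neq0$, and $h=S_c'/(2S_c)\in K$ satisfies $h'+h^2=u-c$. The
logarithmic derivative of an algebraic function vanishes at every point over $s=\infty$,
and so does its derivative. Hence $c$ is the value of $u$ there. All roots therefore
coincide, and $\Delta=(E-c)^{2n+1}$.

The Darboux map $g\mapsto g'-hg$ leads to the potential $\tilde u=u-2h'$. On products of
solutions it induces
\[
\tilde S=\tfrac12S''-hS'+(h^2-u+E)S .
\]
So $\tilde S$ is a monic solution of degree $n+1$ of (\ref{third}) for $\tilde u$.
Expansion gives
\[
S\tilde S=\Delta+\bigl(\tfrac12S'-hS\bigr)^2 .
\]
Both terms on the right are divisible by $(E-c)^2$, while $S_c\ne0$. Thus
$\tilde S/(E-c)^2$ is a polynomial solution of degree $n-1$. The induction hypothesis
gives an operator $\tilde L$ for $\tilde u$, with the same $c$.

Since $D^2-u+c=(D+h)(D-h)$ and $D^2-\tilde u+c=(D-h)(D+h)$, the operator
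$L=(D+h)\tilde L$ satisfies (\ref{inter}). If $L\varphi=0$, then
$\tilde L\varphi''=(D-h)L\varphi=0$, so $\varphi$ is a polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{list}]
\emph{Necessity.} Let $k$ be nonconstant, with infinitely many integrable radii. By
Theorem \ref{alt}, system (\ref{roll}) has a solution polynomial in $\lambda$. Its leading
coefficient is a multiple of $e_2$, so $x-iy\ne0$. The even part of $x-iy$, or its odd
part divided by $\lambda$, is a nonzero solution of (\ref{third}) in $K[E]$. Lemma
\ref{darb} applies.

Every operator satisfying (\ref{inter}) has a constant leading coefficient, and these
operators are closed under right multiplication by $D$. From now on let $L$ be the monic
one of least order $n$. By successive subtraction, all others are of the form $L\,\pi(D)$
with a polynomial $\pi$. In particular, $\cU=\ker L$ is the image under some $\pi(D)$ of
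the kernel in Lemma \ref{darb}, so it consists of polynomials.

The space $\cU$ is $D^2$-invariant. It does not contain $1$, since otherwise a right
factor $D$ could be removed from $L$. The nilpotent map $D^2$ on $\cU$ therefore has a
single Jordan block, and $\cU$ has a basis of degrees $1,3,\dots,2n-1$.

Write $L=D^n+bD^{n-1}+\cdots$. Then $-b$ is the logarithmic derivative of the Wronskian
of $\cU$, and (\ref{inter}) gives $u=c+2b'$. So $u$ and $\bar u=w^2-w'$ are rational and
bounded at infinity. Hence so are $k^2$ and $k'$, and $k=(k^2)'/(2k')$ is rational too.
It has a real limit $\kappa$ at infinity, and $c=-\kappa^2/4$ is real.

It follows that $\bar L$ is the operator of least order for $\bar u$. Since
$D^2-u=(D+w)(D-w)$ and $D^2-\bar u=(D-w)(D+w)$, the operator $(D-w)L$ also satisfies
(\ref{inter}) for $\bar u$. Thus, for some constant $\beta$,
\begin{equation}\label{key}
(D-w)L=\bar L(D-\beta),\qquad w=\beta+b-\bar b .
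\end{equation}
The second equality compares the coefficients of $D^n$. Letting $s\to\infty$ gives
$\beta=i\kappa/2$. As $k$ is nonconstant, $n\ge1$. By (\ref{key}),
$(D-\beta)\cU\subset\bar\cU$. If $\kappa=0$, this would put $1$ in $\bar\cU$. So
$\kappa\ne0$, and
\[
\bar\cU=T^2\cU,\qquad T=(1+2iD/\kappa)^{1/2}.
\]

The operator $T\bar T$ is an invertible series in $D^2$, so it maps every $D^2$-invariant
space of polynomials onto itself. The space $\cU_0=T\cU$ is therefore real:
$\bar\cU_0=\bar TT^2\cU=\cU_0$. It contains exactly one monic polynomial $Q$ of degree
$2n-1$ without lower odd powers, and this $Q$ is real by uniqueness. Now
$\bar\cU=T\cU_0$ is spanned by the even derivatives of $F=TQ$. Hence $\bar b=-W'/W$, and
(\ref{key}) gives (\ref{wr}).

\emph{Sufficiency.} Given $\kappa$ and $Q$, let $\cU_0$ be the span of the even
derivatives of $Q$, and put $\cU=\bar T\cU_0$. Let $L$ be the monic operator with kernel
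$\cU$. With $\beta=i\kappa/2$ we have $(D-\beta)\cU=T^2\cU=\bar\cU$. So $\bar L(D-\beta)$
is divisible on the right by $L$. This is (\ref{key}), with $w=ik/2$ and $k$ given by
(\ref{wr}).

Conjugation gives $(D+w)\bar L=L(D+\beta)$. By these two identities,
$(f_0,g_0)\mapsto(\bar Lf_0,Lg_0)$ carries solutions of (\ref{spin}) for the constant
curvature $\kappa$ to solutions for $k$. This yields (\ref{sol}). The two solutions are
independent because $L$ annihilates neither exponential.

The two identities also imply (\ref{inter}). Since $\cU$ contains neither $1$ nor an
exponential, $L$ has no right factor $D-\mathrm{const}$, so it is the operator of least
order. Thus $k$ determines $\kappa$, $\cU$ and $Q$.

\emph{The bound.} Let $k$ be rational and $K=\C(s)$. In Step 1 of the proof of Theorem
\ref{alt} no value of $\lambda$ is discarded, because $k(\infty)$ is real or infinite. The
total pole order allowed for $N$ is at most $6\sigma$, so $d\le13(1+6\sigma)$. If more
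than $d$ radii are integrable, that proof shows that $k$ is finite-gap.
\end{proof}

{\bf Example 1:} For $\kappa=1$ and $Q=s$ one finds $W=s+i$ and
\[
k=1-\frac{4}{1+s^2},\qquad x_P+iy_P=-i\,e^{is}\,\frac{s+3i}{s-i},
\]
where $x_P,y_P$ are the coordinates of the point of contact. The orientation of a ball of
any radius is given by (\ref{sol}) with $L=D-(s-i)^{-1}$.

\medskip

{\bf Example 2:} The finite set of integrable radii need not be empty. The law
$k=6\chi$, $\chi=1/(1+s^2)$, tends to zero, so it is not in the list. However, for
$\lambda=2\sqrt3$ system (\ref{roll}) has the unit solution
\[
x=-s^3\chi^3,\qquad y=1-\tfrac32\chi^2+\chi^3,\qquad
z=-\sqrt3\,\bigl(\chi-\tfrac12\chi^2\bigr),
\]
and (\ref{quad}) completes the integration.

\section{The problem of a periodic natural equation}

Now let $k$ be a nonconstant real rational function of $\cos s$ and $\sin s$ without real
poles. Take $K=\C(\zeta)$, $\zeta=e^{is}$. If $k$ is finite at $\zeta=0$ and
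$\zeta=\infty$, these points are periodic ends. The degree bound of Section 1 is then
lost, and a third kind of behaviour becomes possible.

\begin{theorem}\label{per}
{\rm(a)} Suppose that $k$ has no simple pole with residue in $i(\frac12+\Z)$. Then either
finitely many radii are integrable, or $k$ is finite-gap and all are.

{\rm(b)} Let $\kappa$ be real, $b>0$, $n\in\Z$, and
\begin{equation}\label{pois}
k=\kappa+\Bigl(n+\frac12\Bigr)\frac{\sinh b}{\cosh b-\cos s}.
\end{equation}
Every radius with $\sqrt{\lambda^2+\kappa^2}\in\frac12+\Z$ is integrable, and only
finitely many other radii are.
\end{theorem}

Laws of the shape (\ref{pois}) occur as a two-level model in \cite{Sa}, where closed
solutions are found for integer values of the coefficient. The group-theoretic reason for
integrability in (b) is the one familiar from the Brioschi--Halphen case of Lam\'e's
equation; see \cite{BW}.

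We first record an estimate for $\lambda\to+\infty$. Put
$(\eta_1,\eta_2)=e^{i\lambda(s-s_0)/2}(f-g,\,f+g)$. Then
\[
\eta_1'=-w\eta_2,\qquad \eta_2'=i\lambda\eta_2-w\eta_1,
\]
and so
\[
\eta_2(s)=e^{i\lambda(s-s_0)}\eta_2(s_0)
-\int_{s_0}^se^{i\lambda(s-\tau)}w(\tau)\eta_1(\tau)\,d\tau .
\]
Take a fixed polygonal path from $s_0$ that avoids the poles and along which $\im s$ does
not decrease. Both exponentials have modulus at most $1$ on it. For bounded initial data,
Gronwall's inequality bounds $\eta_1$, $\eta_2$ and $\eta_1'$ uniformly in $\lambda$.
Integrating by parts, first in the last formula and then in
$\eta_1=\eta_1(s_0)-\int w\eta_2$, we get uniformly on the path
\begin{equation}\label{wkb}
\eta_1=\eta_1(s_0)+O(1/\lambda),\qquad
\eta_2=e^{i\lambda(s-s_0)}\eta_2(s_0)+O(1/\lambda).
\end{equation}

Let $s_1$ be a pole of $k$ with $\im s_1>0$. Take a small closed square $\Pi$ centred at
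$s_1$, with horizontal and vertical sides. Choose the real point $s_0$ so that a vertical
segment free of poles joins it to the lower side of $\Pi$. Let $H$ be the Galois group of
(\ref{spin}) over the meromorphic germs at $s_1$. Continuation along this segment and into
$\Pi$ makes $H$ a subgroup of $G$. We say that $H$ \emph{splits} if it preserves each of
two orthogonal lines.

\begin{lemma}\label{local}
{\rm(i)} If $H$ splits for arbitrarily large $\lambda$, then $s_1$ is a simple pole of $k$
with residue in $2i\Z$.

{\rm(ii)} If the radius is integrable and $H$ does not split, then $G$ is infinite, $H$
interchanges $\ell_1$ and $\ell_2$, and $s_1$ is a simple pole with residue in
$i(\frac12+\Z)$.
\end{lemma}

\begin{proof}
(i) One of the two orthogonal lines contains a solution with $\eta_1(s_0)=1$ and
$|\eta_2(s_0)|\le1$. Its ratio $\rho=f/g$ is fixed by $H$, so it is meromorphic at $s_1$.
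Either $\rho$ or $1/\rho$ is holomorphic there. From
\[
\frac{g'}{g}=w+\frac{i\lambda}{2}\rho,\qquad \frac{f'}{f}=-w+\frac{i\lambda}{2\rho}
\]
we see that $e^{\mp\int w}(f,g)$ is holomorphic at $s_1$ for one choice of sign. Pass to a
sequence $\lambda\to\infty$ on which the sign is the same. Then
$\Phi_\lambda=e^{\mp\int w}\eta_1$ is holomorphic on all of $\Pi$.

Every point of $\partial\Pi$ is reached from $s_0$ along one of two paths, passing to the
left or to the right of $s_1$, on which $\im s$ does not decrease. By (\ref{wkb}),
$\Phi_\lambda\to e^{\mp\int w}$ uniformly on $\partial\Pi$. By the maximum principle,
$\Phi_\lambda$ converges on $\Pi$ to a function $\Phi$ holomorphic in the interior. It
equals $e^{\mp\int w}$ on the boundary, and therefore near the boundary. Thus
$w=\mp\Phi'/\Phi$ has a simple pole with integer residue.

(ii) Suppose $G$ is finite. Then $H$ is cyclic by Puiseux's theorem and unitary by Lemma
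\ref{group}, so it splits. Hence $G$ is infinite, and $H$ interchanges $\ell_1,\ell_2$.

The corresponding ratios $\rho_1,\rho_2$ are distinct conjugate series in $(s-s_1)^{1/2}$.
They solve $\rho'=-2w\rho+\frac{i\lambda}{2}(1-\rho^2)$. Using the symmetry
$(\rho,w)\mapsto(1/\rho,-w)$, we may suppose that they are bounded. Then $\rho_1+\rho_2$
is holomorphic, the order of $\delta=\rho_1-\rho_2$ lies in $\frac12+\Z$, and
\[
-2w=\frac{\delta'}{\delta}+\frac{i\lambda}{2}(\rho_1+\rho_2).
\]
Since $2w=ik$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{per}]
(a) Suppose that $k$ is not finite-gap but has infinitely many integrable radii. By
Theorem \ref{alt}, there is a periodic end, so by reality $k$ is finite at both
$\zeta=0$ and $\zeta=\infty$. Also, the integrable $\lambda$ are unbounded, because
(\ref{res}) has finitely many solutions in any bounded interval.

Let $s_1$ be a pole in the upper half-plane. By Lemma \ref{local}(ii), $H$ splits for
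every integrable $\lambda$. By Lemma \ref{local}(i), $w$ has a simple pole with integer
residue. The local monodromy is therefore unipotent. For integrable $\lambda$ it is
diagonalizable by Lemma \ref{group}, so it is the identity. The coefficient of the
logarithm in the Frobenius solutions at $s_1$ is a polynomial in $\lambda$. Having
infinitely many zeros, it vanishes identically. The poles in the lower half-plane behave
in the same way, by the symmetry $(f,g)\mapsto(-\bar g,\bar f)$.

Thus, for every $\lambda>0$, system (\ref{spin}) is Fuchsian on the $\zeta$-sphere, and
its monodromy group is generated by the loop around $\zeta=0$. The Galois group of a
Fuchsian system is the Zariski closure of its monodromy group \cite{PS}. So $G$ is abelian
and every radius is integrable. This contradicts Theorem \ref{alt}(b), which allows only
countably many.

(b) Put $\mu=\sqrt{\lambda^2+\kappa^2}$. The system is Fuchsian with four singular points.
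At $\zeta=e^{\pm b}$ its exponents are $\pm\frac12(n+\frac12)$, and at $\zeta=0,\infty$
they are $\pm\mu/2$. If $\mu\in\frac12+\Z$, all four local monodromies have eigenvalues
$\pm i$. The projective monodromy group is then a quotient of
\[
\langle\gamma_1,\dots,\gamma_4\mid\gamma_j^2=1,\ \gamma_1\gamma_2\gamma_3\gamma_4=1\rangle .
\]
This is the plane crystallographic group generated by half-turns, and it has an abelian
subgroup of index $2$. Hence the radius is integrable.

Conversely, the residue of $k$ at $s_1=ib$ is $-i(n+\frac12)$. By Lemma \ref{local}(i),
$H$ does not split for any sufficiently large $\lambda$. In the finite-gap case
(\ref{quad}) shows that $H$ always splits, so $k$ is not finite-gap. By Theorem
\ref{alt}(b), all but finitely many integrable $\lambda$ have $\mu\in\frac1{60}\Z$.

Take such a $\lambda$, sufficiently large. By Lemma \ref{local}(ii), the monodromy $M_1$
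around $\zeta=e^{-b}$ interchanges $\ell_1,\ell_2$. Let $M_0$ be the monodromy around
$\zeta=0$, with the loops chosen so that $M_0M_1$ is the monodromy along the unit circle.
One of $M_0$ and $M_0M_1$ interchanges the two lines, and so has trace zero. But
\[
\operatorname{tr}M_0=2\cos\pi\mu,\qquad
\operatorname{tr}M_0M_1=2\cos\pi\lambda+O(1/\lambda)=2\cos\pi\mu+O(1/\lambda),
\]
where we used (\ref{wkb}) along a real period. In either case
$\cos\pi\mu=O(1/\lambda)$. For large $\mu\in\frac1{60}\Z$ this forces
$\mu\in\frac12+\Z$.
\end{proof}

{\bf Example 3:} Take $\kappa=n=0$ in (\ref{pois}). The curvature is positive, and the
tangent turns through $\pi$ in one period. The trajectory is thus a centrally symmetric
analytic convex oval of length $4\pi$. The radii
\[
R=2,\ \tfrac23,\ \tfrac25,\ \tfrac27,\ \dots
\]
are integrable, and only finitely many others are. For $R=2$, system (\ref{roll}) has the
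solution
\[
r=\frac{(-\sin s,\ -\sinh b,\ \cosh b-\cos s)}{\sqrt{2\cosh b\,(\cosh b-\cos s)}},
\]
and the orientation follows from (\ref{quad}).

\section{The problem of classical trajectories}

For many familiar curves, Lemma \ref{poles} excludes every radius.

\begin{theorem}\label{none}
No radius is integrable in either of the following cases.

{\rm(a)} The trajectory lies on an irreducible real algebraic curve of degree at least
$2$ that does not pass through the circular points $(1:\pm i:0)$.

{\rm(b)} The curvature is a nonconstant algebraic function of $s$, the differential
$k\,ds$ has no simple pole with residue in $i\mathbb Q$, and no branch of $k$ has a
nonzero purely imaginary limit at $s=\infty$.
\end{theorem}

\begin{proof}
Suppose that some radius is integrable. In case (a), take $K=\C(x_P,y_P,x_P',y_P')$ and
use the fixed frame, which differs from the moving one by a rotation with entries in $K$.
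There $a\,ds=\lambda(-dy_P,dx_P,0)$. The poles of this differential lie over the points
$(X:Y:0)$ of the curve. They are multiple, with $a_0$ proportional to $(-Y,X,0)$, and
$X^2+Y^2\ne0$ by hypothesis.

In case (b), use $a\,ds=(0,\lambda,-k)\,ds$. Its poles over $s=\infty$ are multiple, and
its other poles have $a_0$ parallel to $e_3$. The hypotheses exclude both possibilities in
Lemma \ref{poles}.

In both cases $N$ has no poles on $\Sigma$, so it is constant and $\hat a(s)N=0$ for all
$s$. The vector $a(s)$ takes at least two independent directions, and these generate the
Lie algebra $sl_2$. Since $\cV$ is irreducible, $N=0$, a contradiction.
\end{proof}

{\bf Example 4:} Part (a) applies to all non-circular ellipses, to parabolas and
hyperbolas, and to every non-straight curve with a real polynomial parametrization. Part
(b) applies to all nonconstant polynomial $k$, including the clothoid along which the disc
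rolls in \cite{M}. It applies to $k=cs^\nu$ with $c\ne0$ and rational $\nu\ne0$, including
the logarithmic spiral and the involute of a circle. It also applies to the cycloidal
curves $k=c/\sqrt{l^2-s^2}$.

\section{Conclusions}

The natural equation always gives the position of a rolling ball by quadratures, but it
gives the orientation only in special cases. For curvature of algebraic type without
periodic ends, infinitely many integrable radii force the curvature to be finite-gap, and
then every radius is integrable. Among algebraic natural equations these cases are exactly
the lines, the circles and the curves (\ref{wr}).

Two features of the problem matter here. The first is that the rotation is real, which is
used through Lemma \ref{group}. If $w$ in (\ref{spin}) is taken real instead of imaginary,
there are rational $w$ solvable on an infinite discrete set of parameters \cite{SP}. The
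second is the absence of periodic ends, which cannot be dropped even for convex ovals, as
Example 3 shows.

One case remains undecided: curvature that is not finite-gap, has periodic ends, and is
not covered by Theorems \ref{per} and \ref{none}. For it, Theorem \ref{alt} confines the
integrable radii to the sequences (\ref{res}) and a finite set, but does not say whether
infinitely many of them occur.

\end{document}
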